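\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}

\title{A Sharp Maximum Principle for the Gauss Map and\\ Bernstein Theorems in Codimension 2 and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an entire minimal graph with bounded slope $\Delta_f$, and let $\lambda_1\ge\lambda_2\ge\dots$ be the singular values of $Df$. In codimension 2, and in any codimension if $Df$ has rank at most 2, we show that the graph is a plane when $\lambda_1^2\lambda_2^2\le 1+\Delta_f$. This inequality marks exactly where the maximum principle for the singular values breaks down. With no restriction on rank or codimension, we raise the bound on $\lambda_1\lambda_2$ of Ding, Jost and Xin from $\sqrt2$ to $3/2$, and we give a criterion under which $\lambda_1\lambda_2$ may be arbitrarily large. Assimos and Jost have stated that in codimension 2 bounded slope alone suffices. We give a counterexample to the key step of their proof. Their statement itself is neither proved nor disproved here.
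\end{abstract}

\textbf{Keywords:} Bernstein theorem, minimal graph, Gauss map, Jordan angles, 2-dilation, maximum principle.

\tableofcontents

\section{Introduction}

Bernstein proved that a solution of the minimal surface equation on all of $\R^2$ is affine. The same holds on $\R^n$ for $n\le7$ \cite{Si}, but not for $n\ge8$ \cite{BDG}. Moser \cite{Mo} showed that it holds for every $n$ if the gradient is bounded.

For a map $f:\R^n\to\R^m$, let $\lambda_1\ge\lambda_2\ge\dots\ge0$ be the singular values of $Df$, continued by zeros. The \emph{slope} of $f$ is
\[
\Delta_f=\det(I+Df^TDf)^{1/2}=\prod_i(1+\lambda_i^2)^{1/2},
\]
and $\lambda_1\lambda_2$ is its \emph{2-dilation}. Entire minimal graphs of bounded slope are planes when $n\le3$ \cite{CO,FC}. The cones of Lawson and Osserman \cite{LO} show that further hypotheses are needed when $n\ge4$ and $m\ge3$. Such hypotheses are found by studying the Gauss map, which is harmonic \cite{RV}. The work on them has gone through the following stages.

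\begin{enumerate}
\item Hildebrandt, Jost and Widman \cite{HJW} and Jost and Xin \cite{JX} used convex functions on the Grassmannian. Wang \cite{Wa} obtained flatness for bounded slope and $\sup\lambda_1\lambda_2<1$.

\item Because the second fundamental form is symmetric, a function of the Gauss map can be subharmonic without being convex. In this way Jost, Xin and Yang \cite{JXY1,JXY2} proved flatness for $\Delta_f\le3$. Ding, Jost and Xin \cite{DJX} proved it for bounded slope and $\lambda_1\lambda_2\le\sqrt2$, a constant which they relax by an amount that tends to zero as the Lipschitz constant grows. All these hypotheses imply $\lambda_1\lambda_2\le2$.

\item Assimos and Jost \cite{AJ} proposed to replace the single function by a family of barriers. They stated that for $m=2$ bounded slope alone implies flatness, and this is quoted as a theorem in \cite{DJX}. Their proof rests on the claim that a region of bounded slope in the Grassmannian contains no non-constant harmonic image of a compact manifold. That claim is false, as Example~\ref{geodesic} shows. We know of no other proof, so we regard the statement as open and do not use it.

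\item In this paper we combine the barriers of the third stage with the symmetry used in the second. In codimension 2 this reaches the exact limit of the maximum principle.
\end{enumerate}

\begin{thm}[Codimension 2]\label{A}
Let $f:\R^n\to\R^m$ be smooth, with $\Delta_f\le\beta_0<\infty$, and let its graph have parallel mean curvature. Suppose that $m=2$, or more generally that $\lambda_3=0$ everywhere. If
\begin{equation}\label{main}
\lambda_1^2\lambda_2^2\le1+\Delta_f\qquad\text{on }\R^n,
\end{equation}
then $f$ is affine.
\end{thm}

For $m=2$ the left side of \eqref{main} is $|\nabla f^1\wedge\nabla f^2|^2$. Since $\Delta_f\ge1+\lambda_1\lambda_2$, the condition holds wherever $\lambda_1\lambda_2\le2$. Thus, in codimension 2, Theorem~\ref{A} contains the results of the first two stages. The condition also holds wherever $\lambda_1\lambda_2^2\le1$, so the 2-dilation may be as large as we like.

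\begin{thm}[Sharpness]\label{S}
Let $n\ge3$, and let $\ell_1>\ell_2>0$ satisfy $\ell_1^2\ell_2^2>1+\sqrt{(1+\ell_1^2)(1+\ell_2^2)}$. Then there is a minimal graph of codimension 2 over a ball in $\R^n$ on which $\lambda_1$ and $\lambda_2$ both have a strict maximum at the centre, with values $\ell_1$ and $\ell_2$.
\end{thm}

No such graph exists when the inequality is reversed (Remark~\ref{converse}). Our last theorem has no restriction on rank or codimension.

\begin{thm}[Arbitrary codimension]\label{B}
Let $f:\R^n\to\R^m$ be smooth, with $\Delta_f\le\beta_0<\infty$, and let its graph have parallel mean curvature. Then $f$ is affine in each of the following cases:
\begin{enumerate}
\item[(a)] $\lambda_1\lambda_2\le3/2$ on $\R^n$;
\item[(b)] $\lambda_1\lambda_2\le\max\{1,\sqrt{\lambda_1/3}\}$ on $\R^n$.
\end{enumerate}
\end{thm}

The proofs give two additions to Theorems~\ref{A} and~\ref{B}. First, both hold for Lipschitz maps with stationary graph, if the hypotheses are assumed almost everywhere. Such maps on open subsets of $\R^n$ are real analytic. Second, there is $\varepsilon=\varepsilon(n,m,\beta_0)>0$ such that both theorems remain true when $\varepsilon$ is added to the right sides of \eqref{main}, (a) and (b), and $\lambda_3=0$ is weakened to $\lambda_3\le\varepsilon$.

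\section{Preliminaries}

Let $M$ be a smooth minimal graph. In pointwise computations we assume $m=n\ge3$. This is achieved by adding zero components to $f$ and variables on which $f$ does not depend. The Jordan angles are $\theta_i=\arctan\lambda_i$. We write $c_i=\cos\theta_i$, $s_i=\sin\theta_i$ and $v=\Delta_f=1/\prod c_i$. The symbol $\Delta$ without a subscript is the Laplacian of $M$.

At a given point choose orthonormal bases $\bar e_i$ of the domain and $\epsilon_i$ of the target with $Df\,\bar e_i=\lambda_i\epsilon_i$. Then
\[
e_i=c_i\bar e_i+s_i\epsilon_i,\qquad \nu_i=-s_i\bar e_i+c_i\epsilon_i
\]
are orthonormal bases of the tangent and normal spaces, and $\epsilon_i=s_ie_i+c_i\nu_i$. Let $h_{i,jk}=\langle h(e_j,e_k),\nu_i\rangle$ be the components of the second fundamental form. Each matrix $h_i=(h_{i,jk})_{j,k}$ is symmetric and trace free.

\begin{lemma}\label{lapc}
If $c_i\ne c_j$ for all $j\neq i$, then $\nabla_kc_i=-s_ih_{i,ik}$ and
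\begin{equation}\label{dc}
\Delta c_i=-c_i|h_i|^2+\sum_{j\ne i}\sum_k\left[\frac{(s_jh_{i,jk}+s_ih_{j,ik})^2}{2(c_i-c_j)}+\frac{(s_jh_{i,jk}-s_ih_{j,ik})^2}{2(c_i+c_j)}\right].
\end{equation}
\end{lemma}

\begin{proof}
For a constant vector $\epsilon$ we have $\nabla^\perp_k\epsilon^\perp=-h(e_k,\epsilon^T)$. By the Codazzi equations and minimality,
$\Delta^\perp\epsilon^\perp=-\sum_{j,k}\langle h(e_j,e_k),\epsilon^\perp\rangle h(e_j,e_k)$.
Extend the $\nu_i$ by normal parallel transport along geodesics from the point, and put $V_{ij}=\langle\nu_i,\epsilon_j\rangle$. The singular values of $V$ are the $c_i$. At the point,
\begin{equation}\label{V}
V=\operatorname{diag}(c_i),\qquad\nabla_kV_{ij}=-s_jh_{i,jk},\qquad\Delta V_{ii}=-c_i|h_i|^2 .
\end{equation}
Along a curve of matrices through a diagonal one, a simple singular value satisfies $c_i'=V_{ii}'$ and
\[
c_i''=V_{ii}''+\sum_{j\ne i}\left[\frac{(V_{ij}'+V_{ji}')^2}{2(c_i-c_j)}+\frac{(V_{ij}'-V_{ji}')^2}{2(c_i+c_j)}\right].
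\]
This is second order perturbation theory for the symmetric matrix $\left(\begin{smallmatrix}0&V\\V^T&0\end{smallmatrix}\right)$. Now sum over $n$ orthogonal geodesics.
\end{proof}

\begin{lemma}\label{lapF}
For constants $\alpha,\beta,\gamma$ let $F=\alpha\log v-\beta\sum c_i-\frac\gamma2\sum c_i^2$. Put
\[
A_{ij}=\alpha+\beta\,\frac{c_i^2+c_ic_j+c_j^2-1}{c_i+c_j}+\gamma(c_i^2+c_j^2-1),\qquad
B_{ij}=\alpha\lambda_i\lambda_j+\beta\,\frac{s_is_j}{c_i+c_j}.
\]
Then $F$ is smooth, and
\begin{equation}\label{dF}
\Delta F=\sum_{i,j,k}\big(A_{ij}h_{i,jk}^2+B_{ij}h_{i,jk}h_{j,ik}\big).
\end{equation}
\end{lemma}

\begin{proof}
The functions $\log v=-\log|\det V|$, $\sum c_i=\operatorname{tr}(V^TV)^{1/2}$ and $\sum c_i^2=|V|^2$ are smooth in the invertible matrix $V$. For the first and the third, \eqref{dF} follows by differentiating and using \eqref{V}. For the second, sum \eqref{dc} over $i$, which cancels the fractions with denominator $c_i-c_j$. The underlying formula for the second derivative of $\operatorname{tr}(V^TV)^{1/2}$ extends to multiple singular values by continuity.
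\end{proof}

The case $F=\log v$ is well known \cite{FC,Wa}. Write $q_{ij}(x,y)=A_{ij}(x^2+y^2)+2B_{ij}xy$ and $D_i=A_{ii}+B_{ii}$. By the symmetry of $h$, the sum \eqref{dF} splits into forms in disjoint sets of variables:
\begin{align}
&D_i\,h_{i,ii}^2,\label{one}\\
&q_{ij}(x,y)+D_jy^2,&&(x,y)=(h_{i,jj},h_{j,ij}),\quad i\ne j,\label{two}\\
&q_{ij}(x,y)+q_{ik}(x,z)+q_{jk}(y,z),&&(x,y,z)=(h_{i,jk},h_{j,ik},h_{k,ij}),\quad i<j<k.\label{three}
\end{align}

\begin{defn}[Property (R)]
Let $\K$ be a compact set of $m\times n$ matrices. Let $\G(\K)$ be the set of Lipschitz maps $f:\R^n\to\R^m$ with $Df\in\K$ almost everywhere whose graph, with multiplicity one, is a stationary varifold. A \emph{regular cone} is the graph of a $1$-homogeneous $f\in\G(\K)$ which is invariant under translation along a linear subspace $L$ with $\dim L\le n-2$, and is smooth outside $L$. We say that $\K$ has \emph{property (R)} if every regular cone is a plane.
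\end{defn}

The complement $M$ of $L$ in a regular cone is connected and real analytic. Its tangent planes form a compact set, because the cross-section in $L^\perp$ has a compact link. The position vector $X$ is tangent to $M$, and $h(X,\cdot)=0$.

\section{The Maximum Principle and Tangent Cones}

\subsection{Two known results}

We use the strong maximum principle in the following form \cite[Theorem 8.19]{GT}.

\begin{thm}\label{smp}
Let $u$ be locally Lipschitz, and let $\rho$ be positive and continuous. Suppose that $\dv(\rho^{-1}\nabla u)\le C|\nabla u|$ weakly, with $C$ locally bounded. Then $u$ is constant near each of its local minima.
\end{thm}

We also use the spherical Bernstein theorem of Jost, Xin and Yang \cite{JXY2}.

\begin{thm}\label{jxy}
A compact oriented minimal submanifold of codimension $m$ in a sphere is totally geodesic if there is an oriented $m$-plane $Q_0$ such that all its normal planes $N$ satisfy $\langle N,Q_0\rangle\ge1/3$. Here planes are regarded as unit simple $m$-vectors.
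\end{thm}

It follows that \emph{a regular cone with $v\le3$ is a plane}. Indeed, its normal planes lie in $L^\perp$ and satisfy $\langle N,\R^m\rangle=1/v$. The projection of the $m$-vector $\R^m$ to $L^\perp$ is simple and has length at most $1$. Normalizing it gives a plane $Q_0$ for the link of the cross-section.

\subsection{From cones to graphs}

The next argument is the usual dimension reduction; compare \cite{FC,AJ}. The facts on varifolds are in \cite{Al,Sim}.

\begin{thm}\label{reduce}
Let $\K_1\supset\K_2\supset\cdots$ be compact sets whose intersection $\K$ has property (R). Then for large $j$ every map in $\G(\K_j)$ is affine. For such $j$, a Lipschitz map on an open set, with stationary graph and $Df\in\K_j$ almost everywhere, is real analytic.
\end{thm}

\begin{proof}
Let $f_j\in\G(\K_j)$ with $f_j(0)=0$. Along a subsequence, $f_j\to f$ locally uniformly. By Allard's compactness theorem we may assume that the graphs converge to a stationary integral varifold, which is supported on the graph of $f$. Its planes are almost everywhere those of the graph of $f$, and they are graphs of elements of $\K$. The projection to $\R^n$ of the measure $v^{-1}d\mathcal H^n$ is Lebesgue measure for each $j$, hence also in the limit. So the limit has multiplicity one, and $f\in\G(\K)$. The same argument shows that the classes $\G(\K)$ and $\G(\K_j)$ are preserved on passing to tangent cones, at a point or at infinity.

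Suppose that $\G(\K)$ contains a non-planar cone. Choose one whose space $L$ of translation invariance has the largest dimension. Then $\dim L\le n-2$, because a stationary union of two half-planes is a plane. A tangent cone at $X\notin L$ is invariant along $L+\R X$, so it is a plane of multiplicity one. By Allard's regularity theorem the cone is smooth outside $L$. This contradicts property (R). So all cones in $\G(\K)$ are planes.

Now suppose that there are non-affine $f_j\in\G(\K_j)$ for all $j$, and let $C_j$ be a tangent cone at infinity of the graph of $f_j$. A subsequence of the $C_j$ converges to a cone in $\G(\K)$, that is, to a plane. By Allard's theorem, $C_j$ is smooth at the origin for large $j$ in this subsequence, so it is a plane. The monotonicity formula then forces $f_j$ to be affine, a contradiction.

In the local statement all tangent cones are planes of multiplicity one. Allard's theorem and elliptic regularity apply.
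\end{proof}

\begin{rmk}\label{pmc}
An entire graph with parallel mean curvature vector $H$ is minimal \cite{Sa}. Indeed, the derivative of $H$ along the graph is tangential, with trace $-|H|^2$. Hence the $\R^n$-component of $H$, as a vector field on $\R^n$, has Euclidean divergence $-|H|^2$. Since $|H|$ is constant, integration over a ball of radius $R$ gives $|H|^2\le n|H|/R$.
\end{rmk}

\section{The Geometry of the Region in the Grassmannian}

\subsection{A closed geodesic of slope 2}

\begin{eg}\label{geodesic}
Write $\R^n=\mathbb C\times\R^{n-2}$ and $\R^2=\mathbb C$. Let $P_\tau$ be the graph of $(z,x')\mapsto e^{i\tau}z$. It is the image of $P_0$ under the rotation
\[
(z,x',y)\mapsto(e^{-i\tau/2}z,\ x',\ e^{i\tau/2}y).
\]
The generator of these rotations maps $P_0$ into $P_0^\perp$ and $P_0^\perp$ into $P_0$. So $\tau\mapsto P_\tau$ is a closed geodesic in the oriented Grassmannian, and hence a non-constant harmonic map from $S^1$. Every $P_\tau$ has $\lambda_1=\lambda_2=1$ and slope $2$.

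In \cite[Section 5.2]{AJ} it is claimed that, for every $\varepsilon>0$, the part of the Grassmannian obtained by removing the $\varepsilon$-neighbourhood of $\{1/v\le0\}$ contains no such image. For small $\varepsilon$ this part contains all the $P_\tau$.
\end{eg}

The planes $P_\tau$ satisfy \eqref{main}. So the harmonicity of the Gauss map is not enough for Theorem~\ref{A} either.

\subsection{A family of barriers}

When $\lambda_3=0$ we describe a plane by the pair $0<c_1\le c_2\le1$. Put
\[
t=c_1+c_2,\qquad r=c_2-c_1,\qquad\xi=\frac rt,\qquad w=c_1c_2=\frac1v,\qquad
\kappa=\frac{1-c_1^2-c_2^2}{w}.
\]
Then $\kappa=(\lambda_1^2\lambda_2^2-1)/v$, so \eqref{main} says that $\kappa\le1$. Also $\kappa\le0$ exactly when $\lambda_1\lambda_2\le1$. The function $E=w(1-\kappa)$ satisfies
\begin{equation}\label{E}
4E=3t^2+r^2-4,\qquad r^2-E=1-3w .
\end{equation}

Let $\Omega=\{0<c_1<c_2,\ \kappa\le1\}$, where for convenience we allow $c_2>1$. On $\Omega$ define
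\[
\mu=\sqrt{\frac{1-\kappa}{1+\kappa}}\quad\text{if }0\le\kappa\le1,\qquad\mu=1\quad\text{if }\kappa\le0.
\]
Our barriers are the solutions of $dt/dr=\mu$, which we call \emph{leaves}. A dot denotes $d/dr$ along a leaf. Where $\kappa\le0$, the leaves are the lines $c_1=\mathrm{const}$.

On $\{0\le\kappa\le1\}$ we use the coordinates $(\mu,\xi)\in[0,1]\times(0,1)$, in which
\begin{equation}\label{coord}
\kappa=\frac{1-\mu^2}{1+\mu^2},\qquad t^2=\frac4{2+\kappa+(2-\kappa)\xi^2},\qquad c_1=\frac t2(1-\xi),\qquad c_2=\frac t2(1+\xi).
\end{equation}
Let $W=\mu(3+\mu^2)+\xi(1+3\mu^2)$. From $\dot w=(\mu t-r)/2$ and $(c_1^2+c_2^2)\dot{\ }=\mu t+r$ we get
\begin{equation}\label{dots}
\dot\kappa=-\frac{(2+\kappa)\mu t+(2-\kappa)r}{2w}<0,\qquad\dot\mu=\frac{(1+\mu^2)\,t\,W}{8\mu w}.
\end{equation}
Since $\dot\xi=(1-\mu\xi)/t$, the leaves are the solutions of
\begin{equation}\label{ode}
\frac{d\xi}{d\mu}=\frac{2\mu(1-\mu\xi)(1-\xi^2)}{(1+\mu^2)W}.
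\end{equation}

\begin{lemma}\label{fol}
There is a continuous function $u$ on $\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] It equals $t-r$ where $\kappa\le0$, and it is smooth in $(\mu,\xi)$ where $0\le\kappa\le1$. It satisfies $du=\rho\,(dt-\mu\,dr)$ with $\rho$ positive and continuous.
\item[(ii)] If $o\in\Omega$ has $c_2\le1$ and $w<1/3$, then there is $r_0>0$ such that $u>u(o)$ on $\Omega\cap\{r<r_0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The right side of \eqref{ode} is smooth and nonnegative on $[0,1]\times(0,1]$, and it vanishes at $\xi=1$. So every solution continues up to $\mu=1$ with $\xi<1$. Let $u$ be the value of $t-r$ that the leaf reaches there. Then $u$ is smooth in $(\mu,\xi)$, and $\partial_\xi u<0$. By \eqref{coord}, the form $dt-\mu\,dr$ is smooth in these coordinates and has a negative $d\xi$-component. Both forms vanish on the leaves, so $du=\rho\,(dt-\mu\,dr)$ with $\rho>0$. At $\mu=1$ we have $\rho=1$.

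(ii) Let $\eta=E/r^2$. By \eqref{E}, $\eta<1$ at $o$. Follow the leaf through $o$ in the direction of decreasing $r$. Then $c_1$ does not decrease and $c_2$ decreases.

We claim that $\mu^2t^2\ge2E$ there. If $\kappa\ge0$, this follows from $\mu^2\ge E/(2w)$ and $t^2\ge4w$. If $\mu=1$, it is equivalent to $c_1^2+c_2^2\le2$. Since $\dot E=(3\mu t+r)/2$, we obtain
\[
r\dot\eta\ge\tfrac12+\tfrac32\sqrt{2\eta}-2\eta\ge\tfrac12\qquad\text{as long as }0\le\eta\le1.
\]
Hence the leaf reaches $E=0$ at a point $(t_0,r_0)$ with $r_0>0$.

By \eqref{E}, a point of $\Omega$ with $r<r_0$ has $t>t_0$. Since $\dot t\ge0$, its leaf crosses $r=r_0$ at some $t>t_0$. As $u$ is strictly increasing in $t$, the value of $u$ on this leaf exceeds $u(t_0,r_0)=u(o)$.
\end{proof}

\subsection{Two inequalities along the barriers}

On $\Omega\cap\{c_2\le1\}$ put $p_1=(1+\mu)c_1$, $p_2=(1-\mu)c_2$ and
\begin{equation}\label{AB}
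A=p_1+s_2^2\Big(\frac\mu r-\frac1t\Big)=p_2+s_1^2\Big(\frac\mu r-\frac1t\Big),\qquad B=s_1s_2\Big(\frac\mu r+\frac1t\Big).
\end{equation}
The two expressions for $A$ agree because $s_1^2-s_2^2=tr$ and $p_1-p_2=\mu t-r$.

\begin{lemma}\label{ineq}
\begin{enumerate}
\item[(i)] If $\kappa\le0$, then $A\ge B\ge0$.
\item[(ii)] If $\kappa=1$, then $A=0$ and $B^2=p_1p_2$.
\item[(iii)] If $0<\kappa<1$, then $A>0$ and
\[
(A+p_1)(A+p_2)>B^2,\qquad A(A+p_2+K)>B^2,\qquad\text{where }K=\frac{4s_2^2\,\dot\mu}{(1+\mu)^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu=1$ we have $A-B=s_1(\sin2\theta_1-\sin2\theta_2)/(tr)$. This is nonnegative, since $\theta_1\geq\theta_2$ and $\theta_1+\theta_2\le\pi/2$. This proves (i).

Let $0\le\kappa\le1$. From $s_1^2=c_2(c_2+\kappa c_1)$, $s_2^2=c_1(c_1+\kappa c_2)$ and \eqref{coord} we find
\[
s_1^2=c_2t\,\frac{1+\mu^2\xi}{1+\mu^2},\qquad s_2^2=c_1t\,\frac{1-\mu^2\xi}{1+\mu^2},\qquad A=\frac{2w\mu(1+\mu\xi)}{(1+\mu^2)\,r}.
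\]
Put $N=(1+\mu^2)\xi$ and $R_\pm=(\mu+\xi)(1\pm\mu^2\xi)$. Then
\[
A+p_1=\frac{c_1}N\big(R_++2\mu\xi(1+\mu)\big),\qquad A+p_2=\frac{c_2}N\big(R_--2\mu\xi(1-\mu)\big),\qquad B^2=\frac{wR_+R_-}{N^2}.
\]
Multiplying out gives
\[
(A+p_1)(A+p_2)-B^2=\frac{4w\mu^3\xi(1-\xi^2)}{N^2}.
\]
This proves (ii) and the first inequality of (iii).

By that inequality, $B^2-A(A+p_2)<B^2p_1/(A+p_1)$. Using $A+p_1\ge c_1R_+/N$, we get
\[
\frac{B^2p_1}{A+p_1}\le\frac{w(1+\mu)R_-}{N}=\frac{s_2^2(\mu+\xi)}{\xi}\cdot\frac{(1+\mu)(1+\xi)}2 .
\]
On the other hand, $W-(1+\mu)^2(\mu+\xi)=2\mu(1-\mu)(1-\xi)\ge0$. So \eqref{dots} gives
\[
AK=\frac{s_2^2(1+\mu\xi)W}{\xi(1+\mu)^2}\ge\frac{s_2^2(\mu+\xi)}\xi\,(1+\mu\xi).
\]
Finally, $2(1+\mu\xi)-(1+\mu)(1+\xi)=(1-\mu)(1-\xi)>0$.
\end{proof}

\section{Main Results}

By Theorem~\ref{reduce} and Remark~\ref{pmc}, Theorems~\ref{A} and~\ref{B} and the additions to them will follow once we know that the compact sets defined by their hypotheses have property (R). We begin with Theorem~\ref{B}, since it is used in the proof of Theorem~\ref{A}.

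\subsection{Bernstein theorems in arbitrary codimension}

\begin{prop}\label{coneB}
A regular cone that satisfies (a) or (b) of Theorem~\ref{B} is a plane.
\end{prop}

\begin{proof}
In each case we choose $F$ in Lemma~\ref{lapF} so that all the forms \eqref{one}--\eqref{three} are positive definite. Then $F$ is subharmonic on $M$ and attains its maximum. So $F$ is constant, and $h=0$.

\medskip\noindent\emph{Case (a).} Take $(\alpha,\beta,\gamma)=(1,0,\frac12)$. Then
\[
A_{ij}=\tfrac12(1+c_i^2+c_j^2),\qquad B_{ij}=\lambda_i\lambda_j,\qquad D_j=\frac32+\frac{\lambda_j^4}{1+\lambda_j^2}.
\]
Let $i<j$ and $\tau=\lambda_j^2$, so that $\tau\le3/2$. The hypothesis gives $c_i^2\ge4\tau/(9+4\tau)$. Hence $A_{ij}\ge1-\delta$, where
\[
\delta=\frac{5\tau}{2(1+\tau)(9+4\tau)}\le\min\Big\{\frac1{10},\ \frac{5\tau}{18(1+\tau)}\Big\}.
\]
It follows that
\begin{equation}\label{key}
A_{ij}(A_{ij}+D_j)\ge\frac52-\frac72\delta+\frac9{10}\cdot\frac{\tau^2}{1+\tau}\ge\frac52+\frac{\frac9{10}\tau^2-\tau}{1+\tau}>\frac94\ge B_{ij}^2 .
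\end{equation}
The strict inequality holds because $\frac9{10}\tau^2-\frac34\tau+\frac14$ has no real root. Since $D_i\ge D_j>0$, the forms \eqref{one} and \eqref{two} are positive definite, for both orders of the indices.

In \eqref{three} we have $A_{ik}\ge A_{ij}\ge\frac9{10}$ and $A_{jk}\ge A_{jj}\ge\frac9{10}$. Put $\zeta=\lambda_jy+\lambda_kz$ and $\Theta=A_{ij}+A_{jj}-\tau>0$. Since $2\lambda_j\lambda_kyz\ge\zeta^2-\tau(y^2+z^2)$, the form is at least
\[
2A_{ij}x^2+2\lambda_ix\zeta+\zeta^2+\Theta(y^2+z^2).
\]
This is positive if $\zeta=0$ and $(x,y,z)\neq0$. If $\zeta\ne0$, use $y^2+z^2\ge\zeta^2/(2\tau)$ and $\Theta+2\tau=A_{ij}+D_j$. The form is then at least
\[
2A_{ij}x^2+2\lambda_ix\zeta+\frac{A_{ij}+D_j}{2\tau}\,\zeta^2,
\]
which is positive by \eqref{key}.

\medskip\noindent\emph{Case (b).} Take $(\alpha,\beta,\gamma)=(0,1,-\frac12)$. Then $D_i=\frac12+c_i-c_i^2\ge\frac12$ and $B_{ij}\ge0$. The identity $c_i^2+c_j^2-1=\cos(\theta_i+\theta_j)\cos(\theta_i-\theta_j)$ gives
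\[
A_{ij}-B_{ij}=\cos(\theta_i+\theta_j)\left[\frac{1+\cos(\theta_i-\theta_j)}{c_i+c_j}-\frac{\cos(\theta_i-\theta_j)}2\right],
\]
and the bracket is at least $\frac12$. So if $\lambda_i\lambda_j\le1$, then
\begin{equation}\label{qlow}
q_{ij}(x,y)\ge\tfrac12\cos(\theta_i+\theta_j)(x^2+y^2)+B_{ij}(x+y)^2 .
\end{equation}
In particular $q_{ij}\ge0$, and it can vanish only when $x=-y$. At a point where $\lambda_1\lambda_2\le1$, this makes all the forms positive definite.

At any other point, $\lambda_1\lambda_2^2\le\frac13$ and $\lambda_2<\frac13$. So $\cos2\theta_2>\frac45$, and \eqref{qlow} gives $q_{jk}(y,z)\ge\frac25(y^2+z^2)$ for distinct $j,k\ge2$. Since $q_{1j}$ is symmetric and $D_i>\frac25$, it remains to show that $q_{1j}(x,y)+\frac25y^2$ is positive definite.

This is clear from \eqref{qlow} if $\lambda_1\lambda_j\le1$. Otherwise form $t,w,\kappa$ from the pair $(c_1,c_j)$. Then
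\[
0<\kappa<w\lambda_1^2\lambda_j^2\le\lambda_1\lambda_j^2\le\tfrac13,\qquad t^2=1+(2-\kappa)w>1 .
\]
Therefore
\[
A_{1j}=\frac{w(1-\kappa)}t+\frac{\kappa w}2\ge\frac{5w}{6t},\qquad
\frac{B_{1j}^2}{A_{1j}}\le\frac65\cdot\frac{w\lambda_1^2\lambda_j^2}t\le\frac25 .
\]
Thus $A_{1j}(A_{1j}+\frac25)>B_{1j}^2$, as required.
\end{proof}

\subsection{The Bernstein theorem in codimension 2}

Let $M$ be a smooth minimal graph on which $\lambda_3=0$, $r>0$ and $\kappa\le1$. Then $c_1$ is a simple singular value of $V$, so $c_1$ and $c_2=1/(vc_1)$ are smooth. Where $\kappa\ge0$ we have $s_2\ge c_1>0$, so $c_2$ is simple as well.

The square root of a nonnegative smooth function is locally Lipschitz. Hence $\mu$, $u$ and the vector field
\[
Z=\nabla t-\mu\nabla r=(1+\mu)\nabla c_1+(1-\mu)\nabla c_2
\]
are locally Lipschitz on $M$. By Lemma~\ref{fol}, $\nabla u=\rho Z$.

\begin{prop}\label{super}
We have $\dv Z\le C|Z|$ almost everywhere, with $C$ locally bounded. Suppose moreover that $Z\equiv0$. Then:
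\begin{enumerate}
\item[(i)] $h_1=h_2=0$ wherever $0<\kappa<1$.
\item[(ii)] If $\kappa\equiv1$, the only components of $h_1$ and $h_2$ that can be nonzero are $h_{1,2k}$ and $h_{2,1k}$ with $k\ge3$, and $\sqrt{c_1}\,h_{1,2k}=-\sqrt{c_2}\,h_{2,1k}$.
\end{enumerate}
\end{prop}

\begin{proof}
In \eqref{dc} with $i\le2$, an index $j\ge3$ contributes $-c_i\sum_kh_{j,ik}^2\le0$, because $c_j=1$ and $s_j=0$. We discard these terms. What remains gives
\begin{multline*}
-\dv Z\ge\langle\nabla\mu,\nabla r\rangle+p_1|h_1|^2+p_2|h_2|^2\\
+\sum_k\Big[\frac\mu r(s_2h_{1,2k}+s_1h_{2,1k})^2-\frac1t(s_2h_{1,2k}-s_1h_{2,1k})^2\Big].
\end{multline*}
Let $q(x,y)=A(x^2+y^2)+2Bxy$, with $A,B$ from \eqref{AB}. Regrouping, we obtain
\begin{equation}\label{split}
-\dv Z\ge\langle\nabla\mu,\nabla r\rangle+\mathrm{II}+\mathrm{III}+\sum_{k\ge3}\mathrm I_k+\mathrm R,
\end{equation}
where
\begin{align*}
\mathrm I_k&=q(h_{1,2k},h_{2,1k})+p_1h_{1,2k}^2+p_2h_{2,1k}^2,\\
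\mathrm{II}&=q(h_{1,22},h_{2,12})+p_2h_{2,12}^2,\\
\mathrm{III}&=q(h_{2,11},h_{1,12})+p_2h_{2,22}^2,\\
\mathrm R&=p_1(h_{1,11}^2+h_{1,12}^2)+\sum_{i=1}^2p_i\Big(2\sum_{k\ge3}h_{i,ik}^2+\sum_{j,k\ge3}h_{i,jk}^2\Big).
\end{align*}
By Lemma~\ref{ineq}, $\mathrm I_k\ge0$ in all cases, and clearly $\mathrm R\ge0$.

Almost everywhere on $\{\kappa\le0\}$ we have $\nabla\mu=0$, and there $q\ge0$. So $\dv Z\le0$ almost everywhere on this set.

On $\{\kappa>0\}$ put $Y=\nabla\kappa/\dot\kappa$. By \eqref{dots} this is bounded on compact subsets of $M$. Since $\nabla\kappa=\dot\kappa\nabla r+(\partial_t\kappa)Z$, we have
\[
\nabla r=Y+O(|Z|),\qquad\nabla t=\mu Y+O(|Z|).
\]
Here and below the constants are uniform on compact subsets of $M$. Lemma~\ref{lapc} now gives
\begin{equation}\label{tan}
h_{1,1k}=a_k+O(|Z|),\quad h_{2,2k}=b_k+O(|Z|),\qquad a_k=\frac{1-\mu}{2s_1}Y_k,\quad b_k=-\frac{1+\mu}{2s_2}Y_k .
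\end{equation}
Note that $|a_k|\le|b_k|$.

Where $\kappa=1$, the function $\kappa$ has a maximum, so $Y=0$. Also $A=0$, and $\nabla\mu=0$ almost everywhere on this set. By \eqref{tan}, $\mathrm{II}$ and $\mathrm{III}$ are $O(|Z|)$. So $\dv Z\le C|Z|$ almost everywhere there.

Where $0<\kappa<1$, we have $\nabla\mu=\dot\mu Y$. Although $\dot\mu$ is unbounded as $\kappa\to1$, the gradient $\nabla\mu$ is locally bounded on $M$. Hence
\[
\langle\nabla\mu,\nabla r\rangle=\dot\mu|Y|^2+O(|Z|)=K\sum_kb_k^2+O(|Z|).
\]
Substituting \eqref{tan}, we find
\begin{multline*}
\langle\nabla\mu,\nabla r\rangle+\mathrm{II}+\mathrm{III}\ge
\big[q(h_{1,22},b_1)+(p_2+K)b_1^2\big]\\
+\big[q(h_{2,11},a_2)+(p_2+K)b_2^2\big]-C|Z| .
\end{multline*}
By Lemma~\ref{ineq}(iii), the form $q(x,y)+(p_2+K)y^2$ is positive definite. Since $|a_2|\le|b_2|$, both brackets are nonnegative. This proves the inequality.

Now let $Z\equiv0$. Then the error terms vanish, and so does each of the nonnegative terms above. If $0<\kappa<1$, the two brackets give $h_{1,22}=h_{2,12}=0$ and $h_{2,11}=h_{1,12}=h_{2,22}=0$. The forms $\mathrm I_k$ and $\mathrm R$ are positive definite and contain all the other components of $h_1$ and $h_2$. This proves (i).

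If $\kappa\equiv1$, then \eqref{tan} gives $h_{1,1k}=h_{2,2k}=0$ for all $k$. From $\mathrm R=0$ we get $h_{i,jk}=0$ for $i\le2$ and $j,k\ge3$. The trace conditions then give $h_{1,22}=h_{2,11}=0$. Finally, $\mathrm I_k=(\sqrt{c_1}h_{1,2k}+\sqrt{c_2}h_{2,1k})^2=0$. This proves (ii).
\end{proof}

\begin{prop}\label{coneA}
A regular cone with $\lambda_3=0$ and $\kappa\le1$ is a plane.
\end{prop}

\begin{proof}
If $v\le3$ everywhere, this follows from Theorem~\ref{jxy}. Otherwise there is a point $o\in M$ with $w<1/3$. By \eqref{E}, $r>0$ at $o$.

The function $u$ is defined on the open subset $\{r>0\}$ of $M$. By Lemma~\ref{fol}(ii), $\{u\le u(o)\}\subset\{r\ge r_0\}$. The tangent planes of $M$ form a compact set, so $u$ attains its infimum, and it does so on a closed subset of $M$. This subset is also open, by Proposition~\ref{super} and Theorem~\ref{smp}. Since $M$ is connected, $r>0$ everywhere, $u$ is constant and $Z\equiv0$.

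If $\kappa\le0$ everywhere, Proposition~\ref{coneB} applies. If $0<\kappa<1$ somewhere, then $h_1=h_2=0$ on a nonempty open set, by Proposition~\ref{super}(i). By connectedness, the only other possibility is $\kappa\equiv1$.

In that case, consider the open set where $|h_1|^2+|h_2|^2>0$. At each of its points, Proposition~\ref{super}(ii) gives an index $k\ge3$ for which $h_{1,2k}$ and $h_{2,1k}$ are both nonzero. The equation $h(X,e_k)=0$ gives
\[
\langle X,e_2\rangle h_{1,2k}=0,\qquad\langle X,e_1\rangle h_{2,1k}=0 .
\]
Thus $\langle X,\epsilon_i\rangle=s_i\langle X,e_i\rangle=0$ for every $i$. So $f$ vanishes on this open set, which is incompatible with $\kappa=1$. The set is therefore empty.

In both remaining cases, $h_1=h_2=0$ on a nonempty open set. There $\nabla v=0$ by \eqref{V}, and \eqref{dF} reduces to $0=\Delta\log v=|h|^2$. By analyticity the cone is a plane.
\end{proof}

Propositions~\ref{coneB} and~\ref{coneA} establish property (R). This completes the proofs of Theorems~\ref{A} and~\ref{B}.

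\subsection{The limit of the maximum principle}

\begin{proof}[Proof of Theorem~\ref{S}]
Take an $n$-plane in $\R^{n+2}$ with singular values $\ell_1,\ell_2$. It has $\kappa>1$. We construct $M$ as the graph of a map $(\varphi_1,\varphi_2)$ over this plane, using coordinates $y_i$ along the $e_i$ and the normal directions $\nu_1,\nu_2$. Let $P_1,P_2$ be harmonic homogeneous cubic polynomials. The polynomials
\[
s_1y_2y_3+P_1(y),\qquad -s_2y_1y_3+P_2(y)
\]
solve the minimal surface system up to an error $O(|y|^2)$. By the Cauchy--Kovalevskaya theorem there is an analytic solution near $0$ with the same Cauchy data on $\{y_n=0\}$. It agrees with these polynomials up to $O(|y|^4)$.

At the origin, $h_{1,23}=s_1$ and $h_{2,13}=-s_2$, and all components not determined from these by symmetry vanish. Lemma~\ref{lapc} gives $\nabla c_1=\nabla c_2=0$ and
\[
\Delta c_i=-2c_is_i^2+\frac{2s_1^2s_2^2}t=\frac{2s_i^2w(\kappa-1)}t>0,\qquad i=1,2 .
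\]
The cubic terms change $c_i$ by $-s_i\,\partial_iP_i+O(|y|^3)$. Since $\partial_i$ maps the harmonic cubics onto the harmonic quadratics, we can choose $P_i$ to cancel the trace-free part of the Hessian of $c_i$. Then $c_1$ and $c_2$ have strict local minima at the origin. Near this point $M$ is a graph over $\R^n$, and $\lambda_1$ and $\lambda_2$ have strict local maxima.
\end{proof}

\begin{rmk}\label{converse}
Suppose that $\lambda_1>\lambda_2$ and $\kappa<1$ at a point of a minimal graph of codimension 2. The function $u$ is strictly increasing in $c_1$ and nondecreasing in $c_2$. Strict local maxima of both singular values at that point would give a strict local minimum of $u$. Proposition~\ref{super} and Theorem~\ref{smp} exclude this. So \eqref{main} is the exact threshold.
\end{rmk}

\begin{rmk}
Two questions remain open. The first is whether \eqref{main} can be dropped when $m=2$, as stated in \cite{AJ}. By Theorem~\ref{S}, this cannot be shown by a local maximum principle for an increasing function of the singular values.

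The second is the best constant in Theorem~\ref{B}(a). If $\pi:S^{15}\to S^8$ is the Hopf map, the graph of $\sqrt{17/28}\,|x|\,\pi(x/|x|)$ is a minimal cone of Lawson and Osserman \cite{LO}, with $\lambda_1\lambda_2=17/7$. So for Lipschitz graphs the best constant valid in all dimensions and codimensions lies between $3/2$ and $17/7$.
\end{rmk}

\end{document}
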